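\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\stump}[1]{\langle #1\rangle}
\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Int}{Int}

\title{Labelled Tamari intervals and oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a bijection between the labelled intervals of the Tamari lattice of height $n$ and the oriented trees with $n$ labelled edges.
This solves, for the Tamari lattice, the problem of explaining bijectively the formula $2^n(n+1)^{n-2}$ of Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle.
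The same construction applies to the labelled intervals fixed by any permutation, and so explains their character formula as well.
The bijection turns the in-degree of the lower path, plus one, into the number of sinks of the tree.
From this we obtain a new product formula and the character graded by in-degree.
\end{abstract}

\maketitle

\section{Introduction}
A labelled Tamari interval of height $n$ is a pair of Dyck paths $P \leq_T Q$ in the Tamari lattice \cite{Tamari}, together with a numbering of the north steps of $Q$ by $1,\ldots,n$ which increases along consecutive north steps.
The symmetric group $\Sym_n$ acts on these objects through their labels.
They come from the work of Bergeron and Pr\'eville-Ratelle \cite{BPR} on diagonal harmonics in three sets of variables, which goes back to conjectures of Haiman \cite{Haiman}.
Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle proved in \cite{BCP11} that there are $2^n(n+1)^{n-2}$ labelled intervals.
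In \cite{BCP13} they proved that a permutation with cycles of lengths $\lambda_1,\ldots,\lambda_\ell$ fixes exactly
\begin{equation}
    \label{eq:character}
    (n+1)^{\ell-2}\prod_{i=1}^{\ell}\binom{2\lambda_i}{\lambda_i}
\end{equation}
of them.
Both formulas strongly resemble Cayley's formula, but they were obtained by solving functional equations, and these papers left open the problem of finding a bijection behind them.

Much more is known without labels.
Tamari intervals were counted by Chapoton \cite{Chapoton} and $m$-Tamari intervals by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BFP}.
Tamari intervals are in bijection with triangulations \cite{BB}, with closed flows on forests \cite{CCP}, with bridgeless maps \cite{Fang} and with blossoming trees \cite{FFN}.
Very recently, Burcroff, Lee and Mou \cite{BLM} gave bijections between $m$-Tamari intervals, trees and tight gradings, and Biane and Fang \cite{BF} gave one between bipartite maps and the greedy Tamari intervals counted in \cite{BMC}.
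To our knowledge, no bijection accounting for the labelled formulas has been found.

In this article we construct such a bijection.
Our encoding of intervals resembles a map in Dermenjian's work \cite{Dermenjian} on maximal degree subposets, in which the hit points of a path are used alongside its touch points.
There, a Dyck path is sent to a $2$-Dyck path of maximal in-degree by letting every north step deposit an extra east step at its hit point.
We let the north steps of the \emph{lower} path of an interval make these deposits, which we call tokens, and we place the tokens on the tree given by the touch points of the \emph{upper} path.
The Tamari order then becomes the condition that every subtree has fewer tokens than vertices.
Our main tool is an algorithm which, once a token is removed, cuts such a tree into two trees of the same kind without moving any other token off its vertex.

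Definitions are given in Section~\ref{sec:intervals} and token trees are studied in Section~\ref{sec:tokens}.
In Section~\ref{sec:bijections} we give the cutting algorithm and the main bijection, Theorem~\ref{thm:main}.
Besides explaining \eqref{eq:character}, the bijection keeps track of the in-degree of the lower path, a statistic which \eqref{eq:character} does not record.
This leads to the new formulas in Theorems~\ref{thm:product} and~\ref{thm:graded}.
The results of \cite{BCP11,BCP13} also hold for $m$-Tamari lattices.
We do not obtain a bijection for $m \geq 2$, and we say what is missing at the end of the article.

\section{Tamari intervals}
\label{sec:intervals}
We first fix our notation, which follows \cite{Dermenjian}, and collect the classical facts that we need.

\subsection{Dyck paths and plane trees}
A \defn{Dyck path} of height $n$ is a path $D$ from $(0,0)$ to $(n,n)$ with north steps $N$ and east steps $E$ which never goes below the diagonal.
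A \defn{rise} is a maximal run of north steps and a \defn{descent} is a maximal run of east steps.
The \defn{horizontal distance} of a point $(x,y)$ is $y-x$.

For $i \in [n] = \{1,\ldots,n\}$, let $r_i$ be the starting point of the $i$-th north step.
Consider the later points of $D$ which have the same horizontal distance as $r_i$.
The first of them is the \defn{touch point} $t_i$.
The first of them which is followed by an east step or which ends the path is the \defn{hit point} $h_i$.
The \defn{touch distance} $d_D(i)$ is the number of north steps between $r_i$ and $t_i$, and we set $d_D(0) = n+1$.

The \defn{tree of $D$} is the plane tree with vertices $0,1,\ldots,n$, numbered in preorder, in which the subtree at $v$ has vertex set
\[
    S_D(v) = \{v, v+1, \ldots, v + d_D(v)-1\}.
\]
This is the usual bijection between Dyck paths and plane trees.
Throughout, a \defn{subtree} consists of a vertex and all of its descendants.
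A vertex is a \defn{leaf} if it has no children, and is \defn{internal} otherwise.

While touch points describe subtrees, hit points describe siblings.
Indeed, the children of $v \geq 1$ are the $i$ for which $h_i$ is the point just before $t_v$, and the children of $0$ are the $i$ for which $h_i = (n,n)$.
We write $k_D(v)$ for the number of children of $v$ and call $k_D = (k_D(0),\ldots,k_D(n))$ the \defn{hit vector} of $D$.

\begin{example}
    \label{ex:path}
    Let $D = NNENEENE$. Then
    \begin{gather*}
        t_1 = (3,3), \quad t_2 = (1,2), \quad t_3 = (2,3), \quad t_4 = (4,4),\\
        h_1 = h_4 = (4,4), \qquad h_2 = h_3 = (2,3).
    \end{gather*}
    The root has children $1$ and $4$, the vertex $1$ has children $2$ and $3$, and $k_D = (2,2,0,0,0)$.
\end{example}

The hit vector is the \L{}ukasiewicz word of the tree of $D$, so we have the following.

\begin{lemma}[{see \cite[Section 5.3]{Stanley}}]
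    \label{lem:luk}
    The map $D \mapsto k_D$ is a bijection from the Dyck paths of height $n$ to the vectors $k \in \mathbb{N}^{n+1}$ such that $\sum_{u=0}^{j}(1-k(u))$ is at most $0$ for $j<n$ and equals $1$ for $j = n$.
    Moreover, for each $v$, the sums $\sum_{u=v}^{j}(1-k_D(u))$ with $j \geq v$ first become positive at $j = v+d_D(v)-1$, where their value is $1$.
\end{lemma}

\subsection{Tamari order}
Suppose that $r_i$ is preceded by an east step, and write $D = dEtf$ where $t$ runs from $r_i$ to $t_i$.
The \defn{Tamari order} $\leq_T$ is the order whose cover relations go from $dEtf$ up to $dtEf$.

\begin{proposition}[{\cite[Proposition 5]{BFP}}]
    \label{prop:distance}
    Two Dyck paths of height $n$ satisfy $P \leq_T Q$ if and only if $d_P(i) \leq d_Q(i)$ for all $i \in [n]$.
\end{proposition}

The \defn{in-degree} $\indeg(D)$ is the number of lower covers of $D$, and the \defn{out-degree} $\outdeg(D)$ is the number of upper covers.
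Upper covers correspond to the factors $EN$ of $D$.
Lower covers correspond to the $i$ for which $t_i = h_i$ and $r_i$ is off the diagonal \cite[Section 2.3]{Dermenjian}, that is, to the last children of the vertices other than the root.
If $n \geq 1$ and the tree of $D$ has $p$ leaves, then $D$ has $p$ factors $NE$, and therefore
\begin{equation}
    \label{eq:degrees}
    \indeg(D) = n-p \qquad \text{and} \qquad \outdeg(D) = p-1.
\end{equation}
In particular, $k_D$ has exactly $\indeg(D)+1$ nonzero entries.

\subsection{Duality}
Every nonempty Dyck path can be written uniquely as $D_1 \cdot D_2 = D_1ND_2E$ for Dyck paths $D_1$ and $D_2$.
The \defn{dual} $D^*$ is defined by letting the empty path be its own dual and by setting $(D_1\cdot D_2)^* = D_2^*\cdot D_1^*$.
This is the classical mirror symmetry of binary trees.

\begin{lemma}
    \label{lem:dual}
    The map $D \mapsto D^*$ is an order reversing involution.
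    If $D$ is nonempty, then the tree of $D^*$ has $\indeg(D)+1$ leaves, and there is a canonical bijection from the descents of $D$ to the internal vertices of this tree which sends a descent of length $j$ to a vertex with $j$ children.
\end{lemma}
\begin{proof}
    Expand $D$ as an iterated product of empty paths.
    Since
    \[
        (A\cdot B)\cdot C = ANBE\,NCE \qquad\text{and}\qquad A\cdot(B\cdot C) = ANB\,NCE\,E,
    \]
    the upper covers of $D$ are obtained by replacing a subexpression of the first form by the second.
    The involution $*$ exchanges these two forms, so it reverses the order.
    By \eqref{eq:degrees}, the number of leaves of the tree of $D^*$ is $n-\indeg(D^*) = n - \outdeg(D) = \indeg(D)+1$.

    We build the bijection by induction, in such a way that the last descent goes to the root.
    Let $D = D_1\cdot D_2$.
    Its descents are those of $D_1$ and those of $D_2$, where the last descent of $D_2$ gains one step (or is created, if $D_2$ is empty).
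    The tree of $D^*$ is obtained by attaching the tree of $D_1^*$ to the root of the tree of $D_2^*$ as a new last subtree.
    So this root gains one child, and all other vertices keep their children, as required.
\end{proof}

\subsection{Labelled intervals}
A numbering of north steps which increases along rises is determined by the set of labels on each rise.
We therefore view a \defn{labelled interval} of height $n$ as an interval $[P,Q]$ together with a map $f$ from $[n]$ to the rises of $Q$, such that a rise of length $j$ has $j$ preimages.
A permutation $\sigma \in \Sym_n$ acts by replacing $f$ with $f\circ\sigma^{-1}$.
Thus $\sigma$ fixes a labelled interval if and only if $f$ is constant on each cycle of $\sigma$.

\section{Token trees}
\label{sec:tokens}
In this section we replace intervals by plane trees whose vertices carry tokens.
A vertex may carry any nonnegative number of tokens.
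The \defn{charge} $\ch(X)$ of a set $X$ of vertices is the number of its vertices minus the number of its tokens.
A \defn{token tree} is a plane tree with tokens in which every subtree, including the whole tree, has positive charge.

In examples, $k(T_1,\ldots,T_j)$ stands for the tree whose root carries $k$ tokens and has the subtrees $T_1,\ldots,T_j$ from left to right.
A single vertex with $k$ tokens is written $k$.

\subsection{From hit points to tokens}
Given an interval $[P,Q]$, let $\Theta(P,Q)$ be the tree of $Q$ with $k_P(v)$ tokens on each vertex $v$.

\begin{example}
    The paths weakly below $Q = NNENEE$ in the Tamari order are $NENENE$, $NNEENE$ and $Q$.
    They give the token trees $3(0(0,0))$, $2(1(0,0))$ and $1(2(0,0))$.
\end{example}

\begin{lemma}
    \label{lem:theta}
    The map $\Theta$ is a bijection from the Tamari intervals of height $n$ to the token trees of charge $1$ with $n+1$ vertices.
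\end{lemma}
\begin{proof}
    Suppose that $P \leq_T Q$.
    By Lemma~\ref{lem:luk} each set $S_P(u)$ has charge $1$, and in particular so does the whole tree.
    If $u \in S_Q(v)$, then $S_P(u) \subseteq S_Q(u) \subseteq S_Q(v)$ by Proposition~\ref{prop:distance}.
    Hence $S_Q(v)$ is a nonempty disjoint union of sets $S_P(u)$, and has positive charge.

    Conversely, take a token tree of charge $1$.
    Its underlying tree is the tree of a unique Dyck path $Q$.
    Let $k(v)$ be the number of tokens on $v$.
    For $0 \leq j<n$ the set $\{j+1,\ldots,n\}$ is a nonempty disjoint union of subtrees, so its charge is at least $1$.
    Therefore $\{0,\ldots,j\}$ has charge at most $0$, and by Lemma~\ref{lem:luk} we have $k = k_P$ for a unique Dyck path $P$.
    Since $S_Q(v)$ has positive charge, the second part of Lemma~\ref{lem:luk} gives $d_P(v) \leq d_Q(v)$ for every $v$.
    Thus $P \leq_T Q$.
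\end{proof}

\begin{remark}
    For $P = Q$, writing each token as an east step at the corresponding hit point gives the map of \cite[Section 4.2]{Dermenjian} from Dyck paths to $2$-Dyck paths of maximal in-degree.
    Encodings of intervals by plane trees with integer decorations, of the same flavour as $\Theta$, appear in \cite{CCP} and \cite{Fang}.
\end{remark}

\subsection{From rises to tokens}
The labels of an interval sit on the rises of the upper path, while tokens come from the hit points of the lower path.
Pons \cite{Pons} showed that these two statistics can be exchanged.
The next proposition is a version of her rise-contact involution, and we include a proof since it is short in terms of token trees.

A \defn{labelled token tree} of size $n$ is a token tree of charge $1$ with $n+1$ vertices whose $n$ tokens are numbered by $[n]$.
There is no order among the tokens on a vertex, and $\Sym_n$ acts by renumbering.

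\begin{proposition}
    \label{prop:rises}
    For $n \geq 1$ there is an explicit $\Sym_n$-equivariant bijection from the labelled intervals of height $n$ to the labelled token trees of size $n$.
    It sends a labelling of $[P,Q]$ to a tree with $\indeg(P)+1$ leaves.
\end{proposition}
\begin{proof}
    Reverse the order of the children at every vertex of $\Theta(P,Q)$.
    This does not change the charge of any subtree, so by Lemma~\ref{lem:theta} the result is $\Theta(P',Q')$ for a unique interval $[P',Q']$.
    The path $Q'$ is $Q$ read backwards with $N$ and $E$ exchanged, so the rises of $Q$ become the descents of $Q'$.
    The vector $k_{P'}$ is a rearrangement of $k_P$, so $\indeg(P') = \indeg(P)$.

    By Lemma~\ref{lem:dual}, $[(Q')^*,(P')^*]$ is an interval.
    Let $T = \Theta((Q')^*,(P')^*)$.
    The map $[P,Q] \mapsto T$ is a composition of bijections, and $T$ has $\indeg(P')+1$ leaves.
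    Lemma~\ref{lem:dual} also matches the descents of $Q'$, and hence the rises of $Q$, with the vertices of $T$ which carry tokens.
    A rise of length $j$ is matched with a vertex carrying $j$ tokens, and we give these tokens the labels of that rise.
    The matching does not depend on the labels, so the resulting bijection is equivariant.
\end{proof}

\subsection{Marked token trees}
A \defn{marked token tree} is a pair $(T,v)$, where $T$ is a token tree and $v$ is a vertex such that every subtree containing $v$ has charge at least $\ch(T)$.
Equivalently, $T$ remains a token tree when $\ch(T)-1$ tokens are added to $v$.
If $\ch(T) = 1$, then any vertex can be the mark.

We will need to record a marked token tree as a word.
A \defn{stump} is a plane tree with tokens in which every proper subtree has positive charge.
The charge of the stump itself is arbitrary, and the token trees are the stumps of positive charge.
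For a stump $A$ and a token tree $B$, let $A \circ B$ be obtained by attaching $B$ to the root of $A$ as a new last subtree.
This is a stump, and every stump with more than one vertex is of this form in exactly one way.

A \defn{card} is either a \defn{stump card} $\stump{A}$, where $A$ is a stump, or a \defn{branch card} $[B]$, where $B$ is a token tree.
Note that $\stump{B}$ and $[B]$ are different cards.
The charge of a word of cards is the sum of the charges of its trees.
A \defn{pile} is a word of cards, possibly empty, in which every prefix has charge at most $0$.
Since branch cards have positive charge, a pile never starts with one.

Let $\pi$ be a word which does not start with a branch card and let $A$ be a stump.
We build a tree $\pi\{A\}$ with a distinguished vertex as follows.
Start with a single vacant position and read $\pi$ from left to right.
\begin{itemize}
    \item On reading $\stump{A'}$, put $A'$ in the vacant position, and open a new vacant position as the last child of the root of $A'$.
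    \item On reading $[B]$, insert $B$ as the sibling immediately to the right of the vacant position.
\end{itemize}
Finally, put $A$ in the vacant position and distinguish its root.

\begin{example}
    The word $\pi = \stump{3(0)}\,[0]$ is a pile, as its nonempty prefixes have charges $-1$ and $0$.
    For $A = 0(0,0)$ we get $\pi\{A\} = 3(0,\underline{0}(0,0),0)$, with the distinguished vertex underlined.
    This is a marked token tree of charge $3$.
\end{example}

\begin{lemma}
    \label{lem:piles}
    The map $(\pi,A) \mapsto \pi\{A\}$ is a bijection from the pairs consisting of a pile $\pi$ and a stump $A$ with $\ch(\pi)+\ch(A)>0$ to the marked token trees.
\end{lemma}
\begin{proof}
    Let $T$ be a plane tree with tokens and with a distinguished vertex $v$, such that every subtree not containing $v$ has positive charge.
    Let $v_0,\ldots,v_p = v$ be the path from the root to $v$.
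    For each $j<p$ we form a group of cards.
    It starts with the stump card made of $v_j$ and its subtrees to the left of $v_{j+1}$.
    It continues with the subtrees of $v_j$ to the right of $v_{j+1}$, taken from right to left as branch cards.
    Let $\pi$ be the concatenation of these groups and let $A$ be the subtree at $v$.
    Then $(\pi,A)$ is the unique pair with $\pi\{A\} = (T,v)$.

    The charge of the subtree at $v_j$ is $\ch(T)$ minus the charge of the first $j$ groups.
    So all of these subtrees have charge at least $\ch(T)$ if and only if every prefix of $\pi$ made of whole groups has charge at most $0$.
    Within a group, each card after the first has positive charge.
    This condition is therefore equivalent to $\pi$ being a pile.
    When it holds, $T$ is a token tree if and only if $\ch(T) = \ch(\pi)+\ch(A)$ is positive.
\end{proof}

In terms of paths, the branch cards in the group of $v_j$ make up the factor between the touch point and the hit point of $v_{j+1}$.

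\section{Bijections}
\label{sec:bijections}
We now cut marked token trees into smaller ones, and then use this to take a labelled interval apart one label at a time.
Cutting a pointed object into two pointed objects is a familiar device for planar maps, as in the slices of Bouttier and Guitter \cite{BG} and the cut-and-slide bijections of Louf \cite{Louf}.
The algorithm below plays the same role for token trees.

\subsection{Cutting a token tree}
A \defn{state} is a triple $(\pi,A,\rho)$, where $\pi$ and $\rho$ are piles, $A$ is a stump and
\[
    \ch(\pi)+\ch(A)+\ch(\rho) \geq 2.
\]
Piles have charge at most $0$, so in any state $\ch(A) \geq 2$.
Hence $A$ is a token tree.
It also has more than one vertex, since a single vertex has charge at most $1$.

\medskip
\textbf{Cutting algorithm:}
Let $\pi\{A\}$ be a marked token tree of charge at least $2$, and start from the state $(\pi,A,\varnothing)$.
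In a state $(\pi,A,\rho)$, write $A = A'\circ B$ and let
\[
    \alpha = \ch(\pi)+\ch(A'), \qquad \beta = \ch(\rho)+\ch(B).
\]
\begin{enumerate}
    \item If $\beta \leq 0$, continue from the state $(\pi,\ A',\ \rho\,[B])$.
    \item If $\alpha \leq 0$, continue from the state $(\rho,\ B,\ \pi\,\stump{A'})$.
    \item If $\alpha>0$ and $\beta>0$, stop and return the ordered pair $(\pi\{A'\},\ \rho\{B\})$.
\end{enumerate}

Since $\alpha+\beta \geq 2$, exactly one rule applies.
The condition in rule (1) or (2) says precisely that the lengthened word is still a pile.
These two rules keep the total charge, so they lead to a state.
By Lemma~\ref{lem:piles}, rule (3) returns two marked token trees.

\begin{example}
    Take the token tree $3(0(0,0,0))$ of charge $2$, marked at its root.
    The algorithm goes through the following states.
    \[
        \begin{array}{c|c|c|r|r|c}
            \pi & A & \rho & \alpha & \beta & \text{rule}\\
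            \hline
            \varnothing & 3(0(0,0,0)) & \varnothing & -2 & 4 & (2)\\
            \varnothing & 0(0,0,0) & \stump{3} & 3 & -1 & (1)\\
            \varnothing & 0(0,0) & \stump{3}\,[0] & 2 & 0 & (1)\\
            \varnothing & 0(0) & \stump{3}\,[0]\,[0] & 1 & 1 & (3)
        \end{array}
    \]
    It returns $\underline{0}$ and $3(\underline{0},0,0)$, both of charge $1$.
\end{example}

Let $\Int(T)$ denote the set of internal vertices of a tree $T$.

\begin{theorem}
    \label{thm:cut}
    The cutting algorithm is a bijection from the marked token trees of charge at least $2$ to the ordered pairs of marked token trees.
    If it sends $(T,v)$ to $((T_1,v_1),(T_2,v_2))$, then the vertices of $T$ are shared out between $T_1$ and $T_2$, every vertex keeps its tokens, and
    \begin{equation}
        \label{eq:internal}
        \Int(T) = \Int(T_1)\cup\Int(T_2)\cup\{v_1\}.
    \end{equation}
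\end{theorem}
\begin{proof}
    Rules (1) and (2) make the middle entry of the state smaller, so the algorithm stops.
    No rule creates or destroys a vertex, or takes a token off its vertex.

    We show that each step can be undone in exactly one way.
    Take a pair of marked token trees, and write it as $(\pi\{A'\},\rho\{B\})$ using Lemma~\ref{lem:piles}.
    Since $\ch(B) \geq \ch(\rho)+\ch(B)>0$, the stump $B$ is a token tree.
    So $(\pi,A'\circ B,\rho)$ is a state.
    Rule (3) applies to it, and it is the only state from which rule (3) returns the given pair.

    Next take a state $(\pi,A,\rho)$.
    Rule (1) always produces a third entry ending in a branch card, and rule (2) one ending in a stump card.
    This gives three cases.
    \begin{itemize}
        \item If $\rho = \rho'\,[B]$, the only possible previous state is $(\pi,A\circ B,\rho')$.
            For this state $\beta = \ch(\rho) \leq 0$, so rule (1) applies and leads to $(\pi,A,\rho)$.
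        \item If $\rho = \rho'\,\stump{A'}$, the only possible previous state is $(\rho',A'\circ A,\pi)$.
            This is a state because $A$ is a token tree.
            For this state $\alpha = \ch(\rho) \leq 0$, so rule (2) applies and leads to $(\pi,A,\rho)$.
        \item If $\rho$ is empty, there is no previous state.
            By Lemma~\ref{lem:piles}, we are at the starting state of a unique marked token tree of charge at least $2$.
    \end{itemize}
    Each step backwards removes one card, so the third case is eventually reached.
    Every pair is therefore returned for exactly one input.

    It remains to prove \eqref{eq:internal}.
    Call a vertex of a state internal if it has a child within its own card or within the middle entry, or if it is the root of a stump card.
    In the starting state these vertices form $\Int(T)$.
    A step can only affect the root of $A'$, which is internal before the step.
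    After rule (1) it is still internal, since the middle entry of a state has more than one vertex.
    After rule (2) it is the root of a stump card.
    After rule (3) it is $v_1$, and every other vertex is internal in $T_1$ or $T_2$ exactly when it was internal in the last state.
\end{proof}

We now cut repeatedly until all pieces have charge $1$.
A \defn{bracketing} of $c$ slots is a way of fully parenthesising a product of $c$ factors.
A slot is a \defn{left slot} if it is, by itself, the left factor of one of the products.
For instance, the left slots of $((ab)c)(de)$ are $a$ and $d$.

\begin{corollary}
    \label{cor:pieces}
    For $c \geq 1$, repeated cutting is a bijection from the marked token trees $(T,v)$ of charge $c$ to the bracketings of $c$ slots in which each slot holds a marked token tree of charge $1$.
    These pieces share out the vertices of $T$, with their tokens.
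    A vertex is internal in $T$ if and only if it is internal in its piece or it is the mark of a piece in a left slot.
\end{corollary}
\begin{proof}
    We use induction on $c$, the case $c = 1$ being trivial.
    In Theorem~\ref{thm:cut} the charges of $T_1$ and $T_2$ are positive and add up to $c$, which gives the bijection.
    For the last claim we use \eqref{eq:internal}.
    If $\ch(T_1) = 1$, then $T_1$ sits in a left slot and $v_1$ is its mark.
    Otherwise the subtree of $T_1$ at $v_1$ has charge at least $2$, so $v_1$ already lies in $\Int(T_1)$.
    All other left slots are left slots of the bracketings coming from $T_1$ and $T_2$.
\end{proof}

\subsection{Oriented trees and hypertrees}
Fix positive integers $\lambda = (\lambda_1,\ldots,\lambda_\ell)$ with sum $n$.
For $I \subseteq [\ell]$, a \defn{hypertree on $I$} is a tree whose edges join black vertices to white vertices, in which
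\begin{itemize}
    \item the black vertices are the elements of $I$ and the white vertices are unlabelled,
    \item the black vertex $i$ has $\lambda_i+1$ neighbours, and these are placed in the slots of a bracketing of $\lambda_i+1$ slots, one in each.
\end{itemize}
The hypertree on $\varnothing$ is a single white vertex, and a \defn{$\lambda$-hypertree} is a hypertree on $[\ell]$.
By counting edges, a $\lambda$-hypertree has $n+1$ white vertices.
A white vertex is a \defn{sink} if it occupies no left slot.
A white vertex is determined by any slot that it occupies, so hypertrees have no nontrivial automorphisms.

If $\lambda_i = 1$, we can draw the black vertex $i$ as an arrow labelled $i$ from its first neighbour to its second.
So for $\lambda = (1,\ldots,1)$, the $\lambda$-hypertrees are the oriented trees with edges labelled by $[n]$, and sinks are the vertices with no outgoing edge.

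\begin{theorem}
    \label{thm:main}
    Let $n \geq 1$ and let $\sigma \in \Sym_n$ have cycles of lengths $\lambda = (\lambda_1,\ldots,\lambda_\ell)$.
    There is an explicit bijection from the labelled Tamari intervals fixed by $\sigma$ to the $\lambda$-hypertrees.
    It sends a labelling of $[P,Q]$ to a hypertree with $\indeg(P)+1$ sinks.

    In particular, the labelled Tamari intervals of height $n$ are in bijection with the oriented trees with edges labelled by $[n]$.
\end{theorem}
\begin{proof}
    By Proposition~\ref{prop:rises}, we may work with the labelled token trees fixed by $\sigma$.
    These are the ones in which, for each $i$, the tokens of the $i$-th cycle lie on a single vertex.
    We call these $\lambda_i$ tokens the \defn{$i$-th bundle}.
    For $I \subseteq [\ell]$, let $\mathcal{T}_I$ be the set of token trees of charge $1$ whose tokens are the bundles indexed by $I$, each lying on a single vertex.

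    By induction on $|I|$, we construct a bijection $\Phi_I$ from $\mathcal{T}_I$ to the hypertrees on $I$.
    Along with it we identify the vertices of $T$ with the white vertices of $\Phi_I(T)$, in such a way that leaves become sinks.
    For $I = \varnothing$ each side consists of a single vertex.

    Otherwise let $i = \max I$, and let $v$ be the vertex of $T \in \mathcal{T}_I$ which carries the $i$-th bundle.
    Removing this bundle adds $\lambda_i$ to the charge of each subtree containing $v$ and changes no other subtree.
    So removing it and marking $v$ is a bijection from $\mathcal{T}_I$ to the marked token trees of charge $\lambda_i+1$ whose tokens are the bundles indexed by $I\setminus\{i\}$.

    We now apply Corollary~\ref{cor:pieces}.
    Vertices keep their tokens, so no bundle is broken.
    We obtain, bijectively, the following data:
    \begin{itemize}
        \item a bracketing of $\lambda_i+1$ slots,
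        \item a decomposition $I\setminus\{i\} = I_0\sqcup\cdots\sqcup I_{\lambda_i}$ into possibly empty sets,
        \item for each $j$, a tree $T_j \in \mathcal{T}_{I_j}$ and an arbitrary vertex $v_j$ of $T_j$.
    \end{itemize}
    Let $\Phi_I(T)$ be formed from the hypertrees $\Phi_{I_j}(T_j)$ by adding the black vertex $i$, with neighbours $v_0,\ldots,v_{\lambda_i}$ placed in the slots of the bracketing in this order.

    Conversely, deleting $i$ from a hypertree on $I$ leaves a bracketing and an ordered list of $\lambda_i+1$ hypertrees, each with a distinguished white vertex.
    By induction, and since hypertrees have no nontrivial automorphisms, this list comes from a unique list of pairs $(T_j,v_j)$.
    Hence $\Phi_I$ is a bijection.

    Finally, by Corollary~\ref{cor:pieces}, a vertex is internal in $T$ if and only if it is internal in some $T_j$ or it occupies a left slot of $i$.
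    By induction, this happens if and only if it is not a sink of $\Phi_I(T)$.
    Taking $I = [\ell]$ and using the number of leaves given by Proposition~\ref{prop:rises} finishes the proof.
\end{proof}

\begin{example}
    For $n = 2$ and $\sigma$ the identity, the bijection is the following.
    Labels of north steps are shown as subscripts, and each vertex of a token tree is shown by its set of tokens.
    \[
        \begin{array}{c|c|c|c}
            P & Q & \text{labelled token tree} & \text{oriented tree}\\
            \hline
            NENE & N_1EN_2E & \{1\}(\{2\}(\varnothing)) & \circ\xrightarrow{1}\circ\xrightarrow{2}\circ\\
            NENE & N_2EN_1E & \{2\}(\{1\}(\varnothing)) & \circ\xrightarrow{2}\circ\xrightarrow{1}\circ\\
            NENE & N_1N_2EE & \{1,2\}(\varnothing(\varnothing)) & \circ\xrightarrow{1}\circ\xleftarrow{2}\circ\\
            NNEE & N_1N_2EE & \{1,2\}(\varnothing,\varnothing) & \circ\xleftarrow{1}\circ\xrightarrow{2}\circ
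        \end{array}
    \]
    Only in the last row does $P$ have in-degree $1$, and only there does the tree have two sinks.
\end{example}

\begin{remark}
    Each cut increases the number of pieces by one, and we end with $n+1$ single vertices.
    So $\Phi_{[\ell]}$ runs the cutting algorithm exactly $n$ times, and each run takes at most $n$ steps.
    The same bound holds for the inverse.
\end{remark}

\subsection{Enumeration}
Hypertrees are counted by a Pr\"ufer code.
Together with Theorem~\ref{thm:main}, the following standard argument completes the bijective proof of \eqref{eq:character}.

\begin{proposition}
    \label{prop:count}
    The number of $\lambda$-hypertrees is $(n+1)^{\ell-2}\prod_{i}\binom{2\lambda_i}{\lambda_i}$.
    For $\lambda = (1,\ldots,1)$ it is $2^n(n+1)^{n-2}$.
\end{proposition}
\begin{proof}
    Root the hypertree at one of its $n+1$ white vertices.
    At the black vertex $i$, record the bracketing and the slot which holds the parent of $i$.
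    Bracketings are counted by Catalan numbers, so there are $(\lambda_i+1)\cdot\frac{1}{\lambda_i+1}\binom{2\lambda_i}{\lambda_i}$ possible records.

    Given these records, every white vertex has a name: it is either the root or one of the $n$ remaining slots.
    It is left to specify the parent of each black vertex.
    Repeatedly take the smallest black vertex with no black vertex below it, write down the name of its parent, and delete it together with its children.
    The last name written is the root.
    The first $\ell-1$ names form an arbitrary word in the $n+1$ names, and this word determines the tree.
    Indeed, as in the usual Pr\"ufer code \cite[Section 5.3]{Stanley}, the vertex deleted at step $j$ must be the smallest remaining black vertex none of whose slots is written at step $j$ or later.
    Such a vertex exists for every word, and decoding by this rule always gives a tree.
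    So there are $(n+1)^{\ell-1}\prod_i\binom{2\lambda_i}{\lambda_i}$ rooted hypertrees.
\end{proof}

We next make use of the sinks.
Product formulas which count unlabelled Tamari intervals according to degrees were found by Bostan, Chyzak and Pilaud \cite{BCPil}.
The following is a formula of this kind for labelled intervals.
It determines the distribution of $\indeg(P)$ by binomial inversion.

\begin{theorem}
    \label{thm:product}
    For $n \geq 1$ and $0 \leq d \leq n$ we have
    \[
        \sum \binom{\indeg(P)+1}{d} = \frac{1}{n+1}\binom{n+1}{d}(2n+2-d)^{n-d}(n+1-d)^{d-1},
    \]
    where the sum runs over all labelled intervals $[P,Q]$ of height $n$.
\end{theorem}
\begin{proof}
    The case $d = 0$ is Proposition~\ref{prop:count}, so let $d \geq 1$ and $r = n+1-d$.
    By Theorem~\ref{thm:main}, the left hand side counts oriented trees with edges labelled by $[n]$ and with $d$ chosen sinks.
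    Pick a root in one of $n+1$ ways, label it $0$, and move the label of each edge to its endpoint further from the root.
    This gives, exactly once, each oriented tree on the vertex set $\{0,\ldots,n\}$ with $d$ chosen sinks.

    Fix the set of chosen vertices, in one of $\binom{n+1}{d}$ ways.
    An edge can then be oriented in $2$, $1$ or $0$ ways, according to whether it has $0$, $1$ or $2$ chosen endpoints.
    So we must count spanning trees of the complete graph with these edge weights.
    Its Laplacian has eigenvalue $2r+d$ on the vectors of sum zero supported on the unchosen vertices, and eigenvalue $r$ on the vectors of sum zero supported on the chosen vertices.
    On the vectors which are constant on each of the two sets, its eigenvalues are $0$ and $r+d = n+1$.
    By the matrix-tree theorem \cite[Section 5.6]{Stanley}, the weighted number of spanning trees is the product of the nonzero eigenvalues divided by $n+1$.
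    This is $(2r+d)^{r-1}r^{d-1}$, as desired.
\end{proof}

\begin{example}
    For $n = 3$ there are $16$, $15$ and $1$ labelled intervals whose lower path has in-degree $0$, $1$ and $2$.
    For $d = 0,1,2,3$, both sides of Theorem~\ref{thm:product} are $32$, $49$, $18$ and $1$.
\end{example}

The action of $\Sym_n$ does not change $P$, so the representation on labelled intervals is graded by $\indeg(P)$.
Let $p_1,p_2,\ldots$ be the power sum symmetric functions, and let $p_\sigma = p_{\lambda_1}\cdots p_{\lambda_\ell}$ when $\sigma$ has cycles of lengths $\lambda$.
The graded Frobenius characteristics are collected in the series
\[
    \mathcal{F} = qt+\sum_{n\geq1}\frac{t^{n+1}}{n!}\sum_{\sigma\in\Sym_n}p_\sigma\sum q^{\indeg(P)+1},
\]
where the last sum runs over the labelled intervals $[P,Q]$ fixed by $\sigma$.
We also need the Narayana polynomial
\[
    \mathrm{Nar}_k(x,y) = \sum_{j=1}^{k}\frac1k\binom{k}{j}\binom{k}{j-1}x^jy^{k+1-j},
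\]
which counts the bracketings of $k+1$ slots with weight $x$ for each left slot and $y$ for each other slot.
Let $\psi = \sum_{k\geq1}\frac{p_k}{k}\mathrm{Nar}_k$, and let $\psi_x$ and $\psi_y$ be its partial derivatives.

\begin{theorem}
    \label{thm:graded}
    Let $X$ and $Y$ be the unique power series in $t$ without constant term such that
    \[
        X = t\,e^{\psi_x(X,Y)+\psi_y(X,Y)} \qquad\text{and}\qquad Y = X+t(q-1)\,e^{\psi_y(X,Y)}.
    \]
    Then $\mathcal{F} = Y-\sum_{k\geq1}p_k\,\mathrm{Nar}_k(X,Y)$.
\end{theorem}
\begin{proof}
    There are $n!/(\lambda_1\cdots\lambda_\ell)$ ways to choose a permutation together with an ordering of its cycles in which their lengths are $\lambda_1,\ldots,\lambda_\ell$.
    So, by Theorem~\ref{thm:main}, $\mathcal{F}$ is the generating function of all hypertrees, exponential in the black vertices, with the following weights.
    A black vertex of degree $k+1$ has weight $p_k/k$, a sink has weight $qt$, and any other white vertex has weight $t$.

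    Let $Y$ count hypertrees rooted at a white vertex.
    Let $X$ count the same objects, but with weight $t$ for the root even when it is a sink.
    A hypertree hanging from a left slot is counted by $X$, and one hanging from any other slot is counted by $Y$.
    Thus a black neighbour of the root, with everything below it, is counted by $\psi_x(X,Y)$ if the root occupies one of its left slots, and by $\psi_y(X,Y)$ otherwise.
    The root has an unordered set of black neighbours, and it is a sink exactly when all of them are of the second kind.
    This gives the two equations, which determine $X$ and $Y$ coefficient by coefficient.

    In every hypertree, the number of white vertices minus $\sum_i\lambda_i$ equals $1$.
    Summing this identity over all hypertrees with their weights gives $\mathcal{F} = Y-\sum_k k\cdot\frac{p_k}{k}\mathrm{Nar}_k(X,Y)$.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$m$}{m}}
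For the $m$-Tamari lattices, it is shown in \cite{BCP13} that \eqref{eq:character} becomes
\[
    (mn+1)^{\ell-2}\prod_{i=1}^{\ell}\binom{(m+1)\lambda_i}{\lambda_i}.
\]
By the proof of Proposition~\ref{prop:count}, this counts the hypertrees in which the black vertex $i$ has $m\lambda_i+1$ neighbours, placed in a bracketing for a product of arity $m+1$.
To extend Theorem~\ref{thm:main} along the same lines, one would need an algorithm which cuts the $m$-analogue of a marked token tree into $m+1$ pieces.
We have not found one, and the bijective problem remains open for $m \geq 2$.

Is there a version of the cutting algorithm with $m+1$ piles?
Does Theorem~\ref{thm:product} have an analogue for the $m$-Tamari lattices?
Which other statistics of a labelled interval can be read directly from its oriented tree?

\end{document}
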